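\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}[1]{\mathrm{div}_{#1}}
\newcommand{\dav}{d^{\mathrm{av}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\cfs}{$\mathcal{CFS}$}

\title{Divergence in right-angled Coxeter groups via normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Dani--Thomas characterisation of linear and quadratic divergence in $2$-dimensional right-angled Coxeter groups, and of their theorem that every polynomial degree occurs. All of the lower bounds come from one pigeonhole argument on the layers of the Cartier--Foata normal form. The argument works in every dimension and every degree, and uses no disc diagrams.
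\end{abstract}

\maketitle

\section{Introduction}

The divergence of a group records how long a detour is needed to join two points on the sphere of radius $r$ without entering the ball that it bounds. Gersten~\cite{gersten} made this into a quasi-isometry invariant, whose definition is given in Section~\ref{sec:divergence}. One-ended right-angled Artin groups have linear or quadratic divergence~\cite{abddy,behrstock-charney}, while among $\CAT(0)$ groups one finds polynomials of all degrees~\cite{macura,behrstock-drutu}. The study of divergence in right-angled Coxeter groups was begun by Dani--Thomas~\cite{dani-thomas}, and the purpose of this paper is to give a simpler proof of their two main theorems.

Let $\G$ be a finite simplicial graph with vertex set $S$. The \emph{right-angled Coxeter group} $W_\G$ is generated by $S$, subject to the relations that each generator is an involution and that adjacent generators commute. We call $\G$ a \emph{join} if $S$ can be split into two nonempty sets with every vertex of one adjacent to every vertex of the other. The condition \cfs\ says that some family of four-cycles, connected through shared pairs of adjacent edges, covers $S$; see Definition~\ref{def:cfs}.

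\begin{thm}[Dani--Thomas]\label{thm:main}
Suppose that $\G$ is connected and triangle-free, has at least three vertices, and is not separated by any vertex or edge.
\begin{enumerate}
\item The divergence of $W_\G$ is linear if and only if $\G$ is a join.
\item The divergence of $W_\G$ is quadratic if and only if $\G$ is \cfs\ and is not a join.
\end{enumerate}
Moreover, if $\G$ is neither a join nor \cfs, then the divergence of $W_\G$ is at least cubic.
\end{thm}

\noindent The requirement of three vertices only excludes finite groups, and is implicit in~\cite{dani-thomas}.

\begin{thm}[Dani--Thomas]\label{thm:degrees}
For each integer $d \geq 1$ there is a triangle-free graph $\G_d$ such that the divergence of $W_{\G_d}$ is polynomial of degree $d$.
\end{thm}

The difficulty in both theorems lies in the lower bounds. In~\cite{dani-thomas} the cubic bound is obtained by cutting a van Kampen diagram into strips and estimating their lengths, and the bound of degree $d$ by a separate induction on walls, tailored to $\G_d$. Theorem~\ref{thm:main} was later extended to all dimensions. The linear case is due to Behrstock--Hagen--Sisto~\cite{bhs}, the quadratic upper bound to Behrstock--Falgas-Ravry--Hagen--Susse~\cite{bfhs}, and the cubic lower bound to Levcovitz~\cite{lev-div}, again by way of disc diagrams. Levcovitz then introduced the hypergraph index~\cite{lev-index}, and proved in~\cite{lev-char} that index $k$ gives divergence of degree $k+1$. The lower bound there rests on fences in disc diagrams, surgery on diagrams, and a simultaneous induction on two propositions. The corresponding statement for arbitrary Coxeter groups is conjectured in~\cite{dnst}.

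We deduce Theorems~\ref{thm:main} and~\ref{thm:degrees} from one criterion. A \emph{non-edge} is a set of two non-adjacent vertices of $\G$. In Definition~\ref{def:L} we attach to each non-edge $P$ subsets $L_0(P) \subseteq L_1(P) \subseteq \cdots$ of $S$, the first of which is the set of common neighbours of the two vertices of $P$.

\begin{thm}\label{thm:criterion}
Suppose that $\G$ has at least two vertices and is not a join, and let $k \geq 0$. If $L_k(P) = S$ for some non-edge $P$, then the divergence of $W_\G$ is at most $r^{k+1}$. Otherwise it is at least $r^{k+2}$.
\end{thm}

The cases $k=0$ and $k=1$ give Theorem~\ref{thm:main}, apart from the easy linear bound for joins. Theorem~\ref{thm:criterion} is itself a form of Levcovitz's result (see Remark~\ref{rmk:index}), so what is new here is the proof, which uses nothing beyond the presentation of $W_\G$.

For the lower bound, we write each group element as a stack of layers of commuting letters, so that each step along a path alters one layer. Given a path of length $n^{k+1}$ far from the identity, we cut it into $n$ pieces. By the pigeonhole principle there is a $j$ such that, in each piece, every letter which moves in layer $j+1$ also moves in a lower layer. We then follow a pair of non-commuting letters in layers $j$ and $j+1$. During any one piece, either both letters move or neither does, and this dichotomy is all that is needed for an induction on $k$. The argument is Lemma~\ref{lem:key}.

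Several ingredients are borrowed. The stacks are the normal form of Cartier--Foata~\cite{cartier-foata}, pictured as in Viennot's heaps of pieces~\cite{viennot}. Their layers play a role like that of the strips in~\cite{dani-thomas}. The sets $L_k(P)$ are a variant of Levcovitz's hyperedges, and our markers are analogous to the spokes in his fences~\cite{lev-char}. The periodic geodesic that we use, and the device of gaining a degree by summing over its periods, come from~\cite{abddy,dani-thomas}. Our upper bound is a streamlined version of the chaining arguments in~\cite{dani-thomas,behrstock-drutu}.

After background in Sections~\ref{sec:divergence} and~\ref{sec:coxeter}, we prove Theorem~\ref{thm:criterion} in Section~\ref{sec:bounds}, Theorem~\ref{thm:main} in Section~\ref{sec:linear-quadratic} and Theorem~\ref{thm:degrees} in Section~\ref{sec:higher}.

\section{Divergence}\label{sec:divergence}

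We work in the Cayley graph of $W = W_\G$ with respect to $S$, in which the edge joining $g$ and $gu$ has \emph{label} $u \in S$. The identity is denoted by $e$ and the word length of $g$ by $|g|$. All paths are edge paths.

Let $r$ be a positive integer. A path is \emph{$r$-avoidant} if each of its vertices $g$ has $|g| \geq r$. For vertices $x$ and $y$ of length at least $r$, let $\dav_r(x,y) \in [0,\infty]$ be the least length of an $r$-avoidant path between them. This is symmetric and satisfies the triangle inequality. As in~\cite[Section 2]{dani-thomas}, the \emph{divergence} of $W$ is the function
\[
\dv{\G}(r) = \max \{ \dav_r(x,y) : |x| = |y| = r \}.
\]
(Allowing real radii, and points in the interiors of edges, makes only a bounded difference.) We write $f \preceq g$ if there is a positive integer $C$ with $f(r) \leq Cg(Cr+C) + Cr + C$ for all $r$, and $f \simeq g$ if $f \preceq g \preceq f$. The terms linear, quadratic, and so on, refer to the $\simeq$-class of $\dv{\G}$. Note that $r \preceq \dv{\G}(r)$ holds trivially.

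\section{Coxeter groups and stacks}\label{sec:coxeter}

In this section we set up the normal form (Section~\ref{sec:stacks}) and read off what it says about paths (Section~\ref{sec:paths}). This material is standard, but the proofs are short and we include them.

Put $N = |S|$. We refer to elements of $S$ as \emph{letters}, and say that two letters \emph{commute} if they are equal or adjacent. Thus two letters fail to commute exactly when they form a non-edge. The \emph{link} $\lk(P)$ of a non-edge $P$ is the set of letters adjacent to both members of $P$. It is disjoint from $P$.

\subsection{Stacks}\label{sec:stacks}

A \emph{stack} is a sequence $F = (F_1, F_2, \dots)$ of subsets of $S$, called \emph{layers}, such that all but finitely many layers are empty, the letters in each layer commute pairwise, and each letter of $F_{p+1}$ fails to commute with some letter of $F_p$, for all $p \geq 1$.

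Given $u \in S$, let $q = q(F,u)$ be the least positive integer such that $u$ commutes with every letter of $F_q, F_{q+1}, \dots$. Define $F \cdot u$ by adding $u$ to $F_q$ if it is absent, and deleting it from $F_q$ if it is present. The result is a stack. Indeed, if $q > 1$ then $u$ fails to commute with a letter of $F_{q-1}$, by minimality, so $u$ may be added; and $u$ commutes with all of $F_{q+1}$, so it may be deleted.

\begin{lemma}\label{lem:stack}
This rule defines a right action of $W$ on stacks. If $F(g)$ denotes the image of the empty stack under $g \in W$, then $|g| = \sum_p |F_p(g)|$.
\end{lemma}

\begin{proof}
If $u$ and $v$ commute then $q(F \cdot u, v) = q(F,v)$. Hence $(F \cdot u) \cdot u = F$, and $(F \cdot u) \cdot v = (F \cdot v) \cdot u$ for adjacent $u$ and $v$, so we have an action. Let $\pi(F) \in W$ be the product of the letters of $F$, taken layer by layer starting from $F_1$. The definition of $q$ gives $\pi(F \cdot u) = \pi(F)u$, so $\pi(F(g)) = g$ and $|g| \leq \sum_p |F_p(g)|$. The reverse inequality holds because each generator changes the number of letters by one.
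\end{proof}

The \emph{height} of $g$ is the number of nonempty layers of $F(g)$. These layers form an initial segment, and by Lemma~\ref{lem:stack} the height is at least $|g|/N$. If no two consecutive letters of a word $u_1 \cdots u_r$ commute, then its stack has nonempty layers $\{u_1\}, \dots, \{u_r\}$, and so the word is geodesic.

\subsection{Paths}\label{sec:paths}

The \emph{level} of the edge joining $g$ and $gu$ is the integer $q(F(g),u) = q(F(gu),u)$. We will use the following restatement of the definitions.
\begin{itemize}
\item[$(*)$] If an edge has label $u$ and level $q$, then the stacks at its two endpoints differ only in whether $u$ lies in layer $q$. In both stacks, $u$ commutes with every letter in layers $q, q+1, \dots$.
\end{itemize}

Say that $u$ \emph{lengthens} $g$ if $|gu| > |g|$. By Lemma~\ref{lem:stack}, this happens exactly when $u \notin F_q(g)$, where $q = q(F(g),u)$. If neither $s$ nor $t$ lengthens $g$, then both occur in $F(g)$ at their respective levels, and $(*)$ shows that they commute. So for each non-edge $\{s,t\}$, at least one of $s$ and $t$ lengthens $g$. Also, if $u$ is adjacent to $s$, then $s$ lengthens $g$ if and only if it lengthens $gu$, since multiplying by $u$ affects neither the level of $s$ nor the layers in which $s$ occurs.

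Fix $r \geq 1$ and an ordering of $S$. Given $g \in W$ and a non-edge $P$, let $s$ be the first letter of $P$ that lengthens $g$, let $t$ be the other letter, and put
\[
g^P = g\,\underbrace{stst\cdots}_{r \text{ letters}}.
\]
Since $s$ does not lengthen $gs$, the letter $t$ does, and so on. Thus word length increases at every step of the path from $g$ to $g^P$, and $|g^P| = |g| + r$. We conclude that
\begin{equation}\label{eq:push}
\dav_r(g, g^P) \leq r \ \text{ if } |g| \geq r, \qquad \text{and} \qquad (gu)^P = g^P u \ \text{ if } u \in \lk(P).
\end{equation}

\section{Bounds on divergence in right-angled Coxeter groups}\label{sec:bounds}

This section contains the proof of Theorem~\ref{thm:criterion}. The upper and lower bounds are Propositions~\ref{prop:upper} and~\ref{prop:lower}. The graph $\G$ is allowed to contain triangles.

\begin{definition}\label{def:L}
We define equivalence relations $\sim_k$ on the non-edges of $\G$, and sets $L_k(P) \subseteq S$, by induction on $k \geq 0$. The relation $\sim_0$ is equality. Given $\sim_k$, put
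\[
L_k(P) = \bigcup_{P' \sim_k P} \lk(P'),
\]
and let $\sim_{k+1}$ be the equivalence relation generated by the pairs of non-edges $(P,Q)$ with $Q \subseteq L_k(P)$.
\end{definition}

The set $L_k(P)$ depends only on the $\sim_k$-class of $P$. By induction on $k$, we have $L_k(P) \subseteq L_{k+1}(P)$, and $P \sim_k Q$ implies $P \sim_{k+1} Q$.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $L_k(P) = S$ for some non-edge $P$, then $\dv{\G}(r) \preceq r^{k+1}$.
\end{prop}

\begin{proof}
We show by induction on $k$ that there is a constant $C_k$, depending only on $\G$ and $k$, such that for all $r \geq 1$, all $g \in W$ and all non-edges $P$,
\begin{equation}\label{eq:step}
\dav_r\big(g^P, (gu)^P\big) \leq C_k r^k \quad \text{whenever } u \in L_k(P).
\end{equation}
For $k = 0$ the two vertices are adjacent, by~\eqref{eq:push}. Assume that~\eqref{eq:step} holds for $k$, and let $Q \subseteq L_k(P)$ be a non-edge. The element $h = g^Q$ is obtained from $g$ by multiplying by $r$ letters of $L_k(P)$, and $|h| \geq r$. Hence
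\[
\dav_r(g^P, g^Q) \leq \dav_r(g^P, h^P) + \dav_r(h^P, h) \leq r \cdot C_k r^k + r.
\]
There are fewer than $N^2$ non-edges, so $\dav_r(g^P, g^{P'}) \leq N^2(C_k+1)r^{k+1}$ for all $g$ and all $P' \sim_{k+1} P$. Now any $u \in L_{k+1}(P)$ lies in $\lk(P')$ for such a $P'$. Travelling from $g^P$ to $g^{P'}$, along one edge to $(gu)^{P'}$, and then to $(gu)^P$, we obtain~\eqref{eq:step} for $k+1$ with $C_{k+1} = 2N^2(C_k+1)+1$.

Finally, suppose that $L_k(P) = S$ and $|x| = |y| = r$. Then $y$ is obtained from $x$ by multiplying by at most $2r$ letters. Travelling by way of $x^P$ and $y^P$ gives $\dav_r(x,y) \leq r + 2r \cdot C_k r^k + r$.
\end{proof}

\subsection{The lower bound}

Suppose that $\G$ has at least two vertices and is not a join. Then the complement of $\G$ is connected, and so contains a closed walk through every vertex, of length $\ell$ say. Repeating this walk gives a sequence of letters $(u_p)_{p \in \Z}$ in which no two consecutive terms commute, and any $\ell$ consecutive terms include all of $S$. This sequence labels a bi-infinite geodesic $\gamma$, with
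\[
\gamma(r) = u_1 u_2 \cdots u_r \qquad \text{and} \qquad \gamma(-r) = u_0 u_{-1} \cdots u_{1-r}.
\]

\begin{prop}\label{prop:lower}
Suppose that $L_k(P) \neq S$ for every non-edge $P$. If $n \geq 1$ and $r > Nn\,(\ell + (k+1)N)$, then $\dav_r(\gamma(-r),\gamma(r)) > n^{k+2}$. In particular, $\dv{\G}(r) \succeq r^{k+2}$.
\end{prop}

For a path $\eta$, let $A_m(\eta) \subseteq S$ be the set of labels of those edges of $\eta$ which have level at most $m$. The proposition rests on the next lemma, whose proof we postpone for a moment.

\begin{lemma}\label{lem:key}
Let $k \geq 0$ and $m, n \geq 1$ be integers. Suppose that $\eta$ is a path of length at most $n^{k+1}$, all of whose vertices have height greater than $m + (k+1)Nn$. Then $A_m(\eta) \subseteq L_k(P)$ for some non-edge $P$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\eta$ be an $r$-avoidant path from $\gamma(-r)$ to $\gamma(r)$. We first find edges $\epsilon_1, \dots, \epsilon_r$, occurring in this order along $\eta$, such that $\epsilon_p$ has label $u_p$ and level $p$.

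At the end of $\eta$, the letter $u_p$ lies in layer $p$ for each $1 \leq p \leq r$. At the start, layer $1$ is $\{u_0\}$, which does not contain $u_1$. So some edge of $\eta$ adds $u_1$ to layer $1$; call it $\epsilon_1$. Suppose that $\epsilon_p$ has been found, with $p < r$. Since $u_{p+1}$ does not commute with $u_p$, it is absent from layer $p+1$ at the endpoints of $\epsilon_p$, by~$(*)$. So a later edge adds it to that layer, and we call this edge $\epsilon_{p+1}$.

Now put $m = n\ell \leq r$. For $0 \leq i < n$, consider the subpath of $\eta$ which begins with $\epsilon_{i\ell+1}$ and ends with $\epsilon_{(i+1)\ell}$. Every letter labels an edge of level at most $m$ in this subpath, and its vertices have height at least $r/N > m + (k+1)Nn$. By Lemma~\ref{lem:key}, its length exceeds $n^{k+1}$. These $n$ subpaths do not overlap, so the length of $\eta$ exceeds $n^{k+2}$.
\end{proof}

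\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $k$; the case $k = 0$ is included in the argument below. Cut $\eta$ into $n$ consecutive subpaths $\eta_1, \dots, \eta_n$, possibly trivial, each of length at most $n^k$. Let $\eta_i$ run from $x_{i-1}$ to $x_i$.

For each $i$, the sets $A_j(\eta_i) \subseteq S$ increase with $j$, so $A_j(\eta_i) \neq A_{j+1}(\eta_i)$ for at most $N$ values of $j$. We may therefore fix $j$, with $m \leq j \leq m + Nn$, such that
\[
B_i := A_j(\eta_i) = A_{j+1}(\eta_i) \quad \text{for all } 1 \leq i \leq n.
\]
A \emph{marker} at a vertex $x$ is a pair $(s,t)$ of non-commuting letters with $s \in F_j(x)$ and $t \in F_{j+1}(x)$. Each vertex of $\eta$ has height greater than $j$, and so has a marker, by the definition of a stack.

\begin{claim}\label{clm:marker}
Let $(s,t)$ be a marker at some vertex of $\eta_i$. Then either
\begin{enumerate}
\item[(a)] $\{s,t\} \subseteq B_i$; or
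\item[(b)] $B_i \subseteq \lk(\{s,t\})$, and $(s,t)$ is a marker at every vertex of $\eta_i$.
\end{enumerate}
\end{claim}

To see this, suppose first that $t \in B_i$. Then some edge of $\eta_i$ has label $t$ and level at most $j$. By~$(*)$, the letter $s$ is absent from layer $j$ at the endpoints of this edge. As $s$ lies in layer $j$ at another vertex of $\eta_i$, some edge of $\eta_i$ has label $s$ and level $j$. Thus (a) holds.

Suppose instead that $t \notin B_i$. Since $B_i = A_{j+1}(\eta_i)$, the letter $t$ remains in layer $j+1$ throughout $\eta_i$. By~$(*)$, every letter of $B_i$ commutes with $t$. Hence $s \notin B_i$, so $s$ remains in layer $j$ throughout $\eta_i$. By~$(*)$ again, every letter of $B_i = A_j(\eta_i)$ commutes with $s$. Thus (b) holds, and the claim is proved.

We now choose markers at $x_0, \dots, x_n$ in turn, with underlying non-edges $P_0, \dots, P_n$, so that
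\begin{equation}\label{eq:transport}
B_i \subseteq L_k(P_{i-1}) \qquad \text{and} \qquad P_i \sim_k P_{i-1}.
\end{equation}
The marker at $x_0$ is arbitrary. If the marker at $x_{i-1}$ satisfies (b) for $\eta_i$, we use the same marker at $x_i$, and~\eqref{eq:transport} is immediate. This always happens when $k = 0$, for then $B_i$ has at most one element.

Otherwise $k \geq 1$ and $P_{i-1} \subseteq B_i$. The path $\eta_i$ has length at most $n^k$ and its vertices have height greater than $j + kNn$. So the inductive hypothesis, with $j$ in place of $m$, gives a non-edge $Q$ with $B_i \subseteq L_{k-1}(Q)$. It follows that every non-edge contained in $B_i$ is $\sim_k$-equivalent to $Q$. In particular $P_{i-1} \sim_k Q$, and so $B_i \subseteq L_k(Q) = L_k(P_{i-1})$. Take any marker at $x_i$, and apply Claim~\ref{clm:marker} to it. In case (a) we have $P_i \sim_k Q \sim_k P_{i-1}$. In case (b) we have $P_{i-1} \subseteq B_i \subseteq \lk(P_i)$, so $P_i \sim_1 P_{i-1}$. Either way,~\eqref{eq:transport} holds.

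Since $m \leq j$, we conclude that $A_m(\eta) \subseteq B_1 \cup \dots \cup B_n \subseteq L_k(P_0)$.
\end{proof}

\begin{remark}\label{rmk:index}
Let $\G$ be as in Theorem~\ref{thm:criterion}. If $h$ is the least $k$ for which some $L_k(P)$ equals $S$, then $h \geq 1$, and both $W_\G$ and the periodic geodesic $\gamma$ have divergence $r^{h+1}$. Comparison with~\cite[Theorem A]{lev-char} identifies $h$ with the hypergraph index of $\G$, although we make no use of this. If there is no such $k$, then Proposition~\ref{prop:lower}, with $n = 2$ and $k$ proportional to $r$, shows that the divergence is at least exponential.
\end{remark}

\section{Linear and quadratic divergence in right-angled Coxeter groups}\label{sec:linear-quadratic}

Here we deduce Theorem~\ref{thm:main}, treating its two parts in Sections~\ref{sec:linear} and~\ref{sec:quadratic}.

\subsection{Linear divergence}\label{sec:linear}

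\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We have $L_0(P) = \lk(P) \neq S$ for every non-edge $P$. So if $\G$ is not a join, then $\dv{\G}(r) \succeq r^2$ by Theorem~\ref{thm:criterion}.

Now let $\G$ be the join of $S_1$ and $S_2$. We use the usual argument for direct products (compare~\cite[Lemma 7.2]{abddy}). Neither $S_1$ nor $S_2$ spans an edge, as $\G$ is triangle-free, and neither is a single vertex, as that vertex would separate $\G$. So there are non-edges $P \subseteq S_1$ and $Q \subseteq S_2$. We have $W = \langle S_1 \rangle \times \langle S_2 \rangle$, and word length is the sum of the lengths of the two coordinates. Let $x = (x_1,x_2)$ and $y = (y_1,y_2)$ have length $r$. Then $x^P = (x_1', x_2)$ and $y^Q = (y_1, y_2')$, where $x_1'$ and $y_2'$ have lengths between $r$ and $2r$. Changing one coordinate at a time along geodesics, we obtain an $r$-avoidant path through
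\[
x, \quad (x_1', x_2), \quad (x_1', y_2'), \quad (y_1, y_2'), \quad y,
\]
of length at most $r + 3r + 3r + r$. Hence the divergence is linear.
\end{proof}

\subsection{Quadratic divergence}\label{sec:quadratic}

\begin{definition}[\cite{dani-thomas}]\label{def:cfs}
Let $\G^4$ be the graph with a vertex for each embedded four-cycle of $\G$, two four-cycles being adjacent when they have two consecutive edges in common. The \emph{support} of a component of $\G^4$ is the set of letters lying on its four-cycles. The graph $\G$ is \cfs\ if some component has support $S$.
\end{definition}

It remains to translate this condition into the language of Definition~\ref{def:L}. (The description of \cfs\ by means of non-edges is known; see for instance~\cite{bfs}.) Call a non-edge \emph{$k$-isolated} if it is the only member of its $\sim_k$-class.

\begin{lemma}\label{lem:cfs}
Let $\G$ be triangle-free. The supports of the components of $\G^4$ are exactly the sets $L_1(P)$ for which $P$ is not $1$-isolated. Consequently, $\G$ is \cfs\ if and only if $L_1(P) = S$ for some non-edge $P$.
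\end{lemma}

\begin{proof}
As $\G$ is triangle-free, the diagonals of a four-cycle are non-edges. Two non-edges $P$ and $Q$ are the diagonals of a four-cycle if and only if $Q \subseteq \lk(P)$, and such pairs generate $\sim_1$.

Four-cycles which are adjacent in $\G^4$ share a diagonal. Conversely, suppose that two distinct four-cycles share a diagonal $P$, and have other diagonals $Q$ and $Q'$. If $Q$ meets $Q'$, the four-cycles are adjacent. If not, both are adjacent to the four-cycle on $P \cup \{u,u'\}$, for any $u \in Q$ and $u' \in Q'$. So taking diagonals gives a bijection from the components of $\G^4$ to the $\sim_1$-classes with more than one member.

Let $P$ lie in such a class. A four-cycle in the corresponding component, with diagonals $Q$ and $Q'$, has its vertices in $\lk(Q) \cup \lk(Q') \subseteq L_1(P)$. In the other direction, if $Q \sim_1 P$ then $\lk(Q)$ has at least two letters, so each of them lies on a four-cycle with diagonal $Q$. Thus the support is $L_1(P)$. Finally, if $P$ is $1$-isolated then $L_1(P) = \lk(P) \neq S$.
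\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and the cubic bound]
A join has linear divergence, so assume that $\G$ is not a join. We saw above that $\dv{\G}(r) \succeq r^2$. By Lemma~\ref{lem:cfs} and the case $k = 1$ of Theorem~\ref{thm:criterion}, we have $\dv{\G}(r) \preceq r^2$ if $\G$ is \cfs, and $\dv{\G}(r) \succeq r^3$ if it is not.
\end{proof}

\section{Polynomial divergence of higher degree}\label{sec:higher}

We prove Theorem~\ref{thm:degrees} using the graphs of Dani--Thomas. The graph $\G_d$ has vertices $a_0, \dots, a_d$ and $b_0, \dots, b_d$. For each $1 \leq i \leq d$, the vertex $a_i$ is joined to $a_0$ and $b_0$, and the vertex $b_i$ is joined to $a_{i-1}$ and $b_{i-1}$. There are no other edges. Each of $a_0$ and $b_0$ has neighbours $b_1, a_1, \dots, a_d$, no two of which are adjacent, and deleting $a_0$ and $b_0$ leaves a forest. So $\G_d$ is triangle-free.

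The graph $\G_1$ is a four-cycle, and has linear divergence by Theorem~\ref{thm:main}(1). Let $d \geq 2$. Then $a_d$ and $b_d$ are at distance more than two, so $\G_d$ is not a join. By Theorem~\ref{thm:criterion}, the next proposition gives $\dv{\G_d}(r) \simeq r^d$.

\begin{prop}
Let $d \geq 2$. In $\G_d$ we have $L_{d-1}(\{a_0,b_0\}) = S$, while $L_{d-2}(P) \neq S$ for every non-edge $P$.
\end{prop}

\begin{proof}
Write $L_k = L_k(\{a_0,b_0\})$. Then $L_0 = \{b_1, a_1, \dots, a_d\}$. If $1 \leq i < d$ and $b_i \in L_{i-1}$, then the non-edge $\{a_i,b_i\}$ is contained in $L_{i-1}$, so its link is contained in $L_i$. This link contains $b_{i+1}$, and when $i = 1$ it also contains $a_0$ and $b_0$. By induction, $L_{d-1} = S$.

The second assertion is clear for $d = 2$, so let $d \geq 3$. Let $T_k$ consist of all the $a_i$ together with those $b_i$ for which $i \leq k$. We show by induction on $k \geq 1$ that
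\begin{equation}\label{eq:T}
P \cup L_k(P) \subseteq T_{k+1} \quad \text{whenever $P$ is not $k$-isolated.}
\end{equation}
For $k = 1$, by Lemma~\ref{lem:cfs} it is enough to check that every four-cycle lies in $T_2$. If one does not, let $i \geq 3$ be the largest index for which $b_i$ lies on it. The neighbours of $b_i$ on the cycle are then $a_{i-1}$ and $b_{i-1}$. But these two vertices have no common neighbour other than $b_i$, a contradiction.

Assume~\eqref{eq:T} for $k$, and consider non-edges $P$ and $Q$ with $Q \subseteq L_k(P)$. Then $P$ is not $k$-isolated, since otherwise $Q \subseteq \lk(P)$, making $Q$ a second member of the class of $P$. Hence $P \cup Q \subseteq T_{k+1}$. Such pairs generate $\sim_{k+1}$, so every non-edge which is not $(k+1)$-isolated is contained in $T_{k+1}$. Its link is contained in $T_{k+2}$, because for $i \geq k+3$ the only neighbour of $b_i$ in $T_{k+1}$ is $a_{i-1}$. This proves~\eqref{eq:T} for $k+1$.

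Taking $k = d-2$, we see that for every non-edge $P$ the set $L_{d-2}(P)$ either equals $\lk(P)$ or omits $b_d$. In neither case is it all of $S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abddy}
A.~Abrams, N.~Brady, P.~Dani, M.~Duchin and R.~Young, \emph{Pushing fillings in right-angled Artin groups}, J. Lond. Math. Soc. (2) 87 (2013).

\bibitem{behrstock-charney}
J.~Behrstock and R.~Charney, \emph{Divergence and quasimorphisms of right-angled Artin groups}, Math. Ann. 352 (2012).

\bibitem{behrstock-drutu}
J.~Behrstock and C.~Dru\c{t}u, \emph{Divergence, thick groups, and short conjugators}, Illinois J. Math. 58 (2014); arXiv:1110.5005.

\bibitem{bfhs}
J.~Behrstock, V.~Falgas-Ravry, M.~F. Hagen and T.~Susse, \emph{Global structural properties of random graphs}, Int. Math. Res. Not. IMRN (2018).

\bibitem{bfs}
J.~Behrstock, V.~Falgas-Ravry and T.~Susse, \emph{Square percolation and the threshold for quadratic divergence in random right-angled Coxeter groups}, arXiv:2009.14442.

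\bibitem{bhs}
J.~Behrstock, M.~F. Hagen and A.~Sisto, \emph{Thickness, relative hyperbolicity, and randomness in Coxeter groups}, with an appendix joint with P.-E. Caprace, Algebr. Geom. Topol. 17 (2017); arXiv:1312.4789.

\bibitem{cartier-foata}
P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{dnst}
P.~Dani, Y.~Naqvi, I.~Soroko and A.~Thomas, \emph{Divergence, thickness and hypergraph index for general Coxeter groups}, arXiv:2209.15254.

\bibitem{dani-thomas}
P.~Dani and A.~Thomas, \emph{Divergence in right-angled Coxeter groups}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1211.4565.

\bibitem{gersten}
S.~M. Gersten, \emph{Quadratic divergence of geodesics in $\CAT(0)$ spaces}, Geom. Funct. Anal. 4 (1994).

\bibitem{lev-div}
I.~Levcovitz, \emph{Divergence of $\CAT(0)$ cube complexes and Coxeter groups}, Algebr. Geom. Topol. 18 (2018); arXiv:1611.04378.

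\bibitem{lev-index}
I.~Levcovitz, \emph{A quasi-isometry invariant and thickness bounds for right-angled Coxeter groups}, Groups Geom. Dyn. 13 (2019); arXiv:1705.06416.

\bibitem{lev-char}
I.~Levcovitz, \emph{Characterizing divergence and thickness in right-angled Coxeter groups}, J. Topol. 15 (2022); arXiv:2007.13796.

\bibitem{macura}
N.~Macura, \emph{$\CAT(0)$ spaces with polynomial divergence of geodesics}, Geom. Dedicata 163 (2013).

\bibitem{viennot}
G.~X. Viennot, \emph{Heaps of pieces, I: basic definitions and combinatorial lemmas}, in Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986.

\end{thebibliography}

\end{document}
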